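\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bLa}{\mathbf{\Lambda}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cC}{{\cal C}}
\numberwithin{equation}{section}

\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf Super K\"ahler oscillator on $\CP^N$:\\[2mm] spectrum and hidden symmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{center}
{\bf Abstract}
\end{center}
We solve the quantum $SU(2|1)$ supersymmetric K\"ahler oscillator on $\CP^N$ for all $N$, in a constant magnetic field and with an arbitrary logarithmic superpotential (the $\CP^N$-Rosochatius system). The energies and the multiplicities of all $SU(2|1)$ multiplets are found in closed form, and the eigenfunctions are shown to be complete. We also prove that these supersymmetric models are superintegrable, which had remained an open question. Each subset of the homogeneous coordinates carries its own superalgebra $su(2|1)$, with its own deformation parameter. Its Casimir operator is a fourth-order constant of motion commuting with all supercharges. The second-order bosonic constants of motion have no such completion of second order and polynomial in the couplings.
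\vfill
\end{titlepage}

\section{Introduction}
Ivanov and Sidorov \cite{IS} derived the supersymmetric K\"ahler oscillator of Bellucci and Nersessian \cite{BN} from chiral superfields on a worldline $SU(2|1)$ superspace\footnote{For $SU(2|1)$ mechanics in general see \cite{DSQM}; the same symmetry was called ``weak supersymmetry'' in \cite{WS}.}. In their construction the magnetic field $B=m\cos2\lambda$ and the frequency $\omega=(m/2)\sin2\lambda$ come from the deformation parameter $m$ and an angle $\lambda$. They gave the quantum generators for one chiral multiplet and posed the problem of finding the spectrum for particular K\"ahler potentials.

For the flat target $\mathbb C^N$, with logarithmic superpotentials included, this problem was solved in \cite{INS}. The basic curved examples are the $\CP^N$-oscillator \cite{BN} and its deformation, the $\CP^N$-Rosochatius system \cite{Ros}. Their bosonic versions are superintegrable and exactly solvable \cite{BNY,Ros} (see \cite{KMNS} for recent work). Their classical $SU(2|1)$ extensions were studied in \cite{INSS}. There the hidden symmetries were supersymmetrized for the flat models, while for both $\CP^N$ models the question was left open. The supersymmetric spectra on curved targets known to us concern models without the oscillator potential (see, e.g., \cite{IT,Sid,BS,BKK}). With the potential, the fermion number is not conserved and the system does not split into one-dimensional ones. Moreover, for $N\geq2$ there are whole families of multiplets which cannot be reached by acting with supercharges on solutions of the bosonic problem.

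In the present paper we settle both questions for both $\CP^N$ models and all $N$. The states form $SU(2|1)$ multiplets labeled by a real number $\ell\geq m/2$ and an integer $0\leq p\leq N$. The energies in a multiplet are among $E$ and $E\pm m/2$, where
\be
E=\ell\,(\ell+N-p)-\frac{m^2}{4}\,. \label{E}
\ee
The allowed labels and their multiplicities are given by \p{Zs}, \p{Zl}. The hidden symmetries are generated by the operators \p{CT}. They commute with the whole of $su(2|1)$, and their leading symbols are the squares of the bosonic constants of motion.

Our method is to realize the $\CP^N$ model as the angular part of $N+1$ decoupled superconformal particles. Several ingredients are known. The Laplacian on forms on $\CP^N$ was diagonalized by means of polynomial forms on $\mathbb C^{N+1}$ in \cite{IT}. The superalgebra $su(1,1|2)$ acts on forms on K\"ahler cones \cite{DZ}, and with a logarithmic superpotential it acquires three central charges \cite{IST,INS}, as in \cite{Bei}. Radial and angular variables in superconformal mechanics were separated in \cite{HKLN}. The constants of motion of the spherical Rosochatius system are intermediate $su(1,1)$ Casimirs \cite{Racah}. The new point is that the angular part of the centrally extended $su(1,1|2)$ is the $su(2|1)$ of the K\"ahler oscillator, with $B$ and $\omega$ given by the total central charges. This holds even when the central charges of the particles are not aligned, which is the case at $\omega\neq0$.

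Sect.~2 formulates the quantum models, and Sect.~3 lifts them to the cone and specifies the space of states. The spectrum is derived in Sect.~4 and the hidden symmetries in Sect.~5. Sect.~6 lists what remains open.

\section{Quantum K\"ahler oscillator on differential forms}
\subsection{The $su(2|1)$ superalgebra}
The wave functions of $N$ chiral multiplets are differential forms on a K\"ahler manifold of complex dimension $N$. We normalize their product so that a coframe $e^a,\bar e^a$ with $g_{a\bar b}\,dz^ad\bar z^b=\sum e^a\bar e^a$ is orthonormal. A form is identified with the operator of exterior multiplication by it. The operators
\be
L=g_{a\bar b}\,dz^a\wedge d\bar z^b,\qquad \Lambda=L^\dagger,\qquad I_3=\tfrac12[L,\Lambda]=\tfrac12(\deg-N)
\ee
generate $su(2)$. Put $d_1=\partial$, $d_2=\bar\partial$, and let $\epsilon_{AB}$ be antisymmetric with $\epsilon_{12}=1$. Repeated indices $A,B$ are summed. The K\"ahler identities, and their pointwise counterpart for a real function $f$, read
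\be
[L,d_A]=0,\qquad [\Lambda,d_A]=-\epsilon_{AB}\,d_B^\dagger,\qquad [\Lambda,(d_Af)]=\epsilon_{AB}\,(d_Bf)^\dagger. \label{KI}
\ee

Take several K\"ahler potentials $f_a$ of the same metric, so that $d_Ad_Bf_a=\epsilon_{AB}L$. Take also constant traceless Hermitian $2\times2$ matrices $\nu_a$, with eigenvalues $\pm|\nu_a|$. Define
\be
D_A=d_A+\sum_a(\nu_a)_{AB}\,(d_Bf_a),\qquad \mu=\sum_a\nu_a,\qquad c=|\mu|=\frac m2\,. \label{D}
\ee
Since $\nu_a\epsilon=-\epsilon\bar\nu_a$ and $\mu\epsilon$ is symmetric, \p{KI} gives
\be
[L,D_A]=0,\qquad[\Lambda,D_A]=-\epsilon_{AB}D_B^\dagger,\qquad\{D_A,D_B\}=-2(\mu\epsilon)_{AB}L. \label{alg1}
\ee
These relations are covariant under constant $SU(2)$ rotations of the index $A$. In the frame where $\mu={\rm diag}(c,-c)$ we write $A=+,-$, so that $D_\pm^2=0$ and $\{D_+,D_-\}=-mL$. Commuting these three equations with $\Lambda$ gives the first relation in
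\be
\{D_A,D_B^\dagger\}=\delta_{AB}H+2\mu_{AB}I_3,\qquad [H,D_A]=-\mu_{AB}D_B,\qquad[H,L]=0, \label{alg2}
\ee
which defines $H$. The second holds because $D_\pm$ commutes with $\{D_\pm,D_\pm^\dagger\}$. The third follows from $[L,D_A^\dagger]=\epsilon_{AB}D_B$.

Eqs.~\p{alg1}, \p{alg2} are the $su(2|1)$ relations of \cite{IS}, with the Hamiltonian $H$ and
\be
Q^1=-i\sqrt2\,D_+,\qquad Q^2=i\sqrt2\,D_-^\dagger,\qquad I^1_1=I_3,\qquad I^1_2=L.
\ee
For a single potential $f$ and $\mu=\frac B2\sigma_3+\omega\sigma_1$ one has
\be
D_+=e^{-mf/2}\,(\cos\lambda\,\partial+\sin\lambda\,\bar\partial)\,e^{mf/2},
\ee
a deformed differential of Witten's type \cite{Wit}. At $N=1$ it reproduces the quantum supercharge of \cite{IS}, whose fermions are $\eta^1=g^{1/2}dz$ and $\bar\eta_2=g^{1/2}d\bar z$.

\subsection{Casimir operator and multiplets}
We recall the facts about $su(2|1)$ that will be needed \cite{SNR}. With $I^2=I_3^2+\frac12\{L,\Lambda\}$, the quadratic Casimir operator is
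\be
\cC=H^2-m^2I^2+\mu_{AB}[D_B,D_A^\dagger]. \label{C}
\ee
Indeed, $[\cC,D_+]=0$ follows from
\begin{gather*}
[H^2,D_+]=-c\{H,D_+\},\qquad [I^2,D_+]=\tfrac12\{I_3,D_+\}-\tfrac12\{L,D_-^\dagger\},\\
\big[[D_+,D_+^\dagger]-[D_-,D_-^\dagger],D_+\big]=\{H+mI_3,D_+\}-m\{L,D_-^\dagger\}.
\end{gather*}
The other supercharges follow by symmetry and conjugation. They generate the superalgebra if $m\neq0$, while $\cC=H^2$ if $m=0$. Note that $\cC$ is polynomial in $\mu$.

Call a nonzero $p$-form $\alpha$ a {\it bottom form} if $\Lambda\alpha=D_A^\dagger\alpha=0$ and $H\alpha=E\alpha$. It is the lowest vector of spin $J=(N-p)/2$, and
\be
D_\pm^\dagger D_\pm\alpha=e_\pm\alpha,\qquad e_\pm=E\mp mJ,\qquad \cC\alpha=e_+e_-\alpha. \label{epm}
\ee
If $J=0$, then $\alpha$ is a singlet. If $J>0$, its multiplet is spanned by powers of $L$ acting on
$$
\alpha,\qquad D_+\alpha,\qquad D_-\alpha,\qquad D_+D_-\alpha+\frac{e_-}{2J}L\alpha .
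$$
These four forms are annihilated by $\Lambda$. Their squared norms, in units of $\|\alpha\|^2$, are $1$, $e_+$, $e_-$ and $e_+e_-(2J-1)/2J$. Write $[J]_E$ for an $su(2)$ multiplet of spin $J$ and energy $E$, absent if $J<0$. For $m>0$ there are thus two types of multiplets:
\begin{align}
\text{long},\ e_+>0:&\quad [J]_E\oplus[J-\tfrac12]_{E-m/2}\oplus[J-\tfrac12]_{E+m/2}\oplus[J-1]_E\,, \label{long}\\
\text{short},\ e_+=0:&\quad [J]_{E}\oplus[J-\tfrac12]_{E+m/2}\,,\qquad E=mJ. \label{short}
\end{align}
Their dimensions are $8J$ and $4J+1$.

\subsection{The $\CP^N$ models}
Let $u_0,\dots,u_N$ be homogeneous coordinates and $z^a=u_a/u_0$. We work where all $u_a\neq0$, and put
\be
t_a=|u_a|^2,\qquad K=\sum_{a=0}^Nt_a,\qquad x_a=t_a/K,\qquad f_a=-\log x_a .
\ee
Each $f_a$ is a potential of the Fubini--Study metric, and $f_0=\log(1+z\bar z)$. In \p{D} we choose
\be
\nu_a=\begin{pmatrix}\beta_a&\omega_a\\ \bar\omega_a&-\beta_a\end{pmatrix},\qquad \beta_0=\frac B2\,,\quad\beta_1=\dots=\beta_N=0, \label{nu}
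\ee
with real $B$ and complex $\omega_a$. Then $m^2=B^2+4|\omega|^2$, where $\omega=\sum_a\omega_a$. We assume only that $m>0$.

On 0-forms, $H$ is the magnetic Laplacian plus the potential
\be
\Big|\sum_a\bar\omega_a\,\partial f_a\Big|^2=(1+z\bar z)\Big(|\omega_0|^2+\sum_{a=1}^N\frac{|\omega_a|^2}{|z^a|^2}\Big)-|\omega|^2 .
\ee
This is the $\CP^N$-Rosochatius system \cite{Ros,INSS}. For real $\omega$ it corresponds to the superfield action of \cite{IS} with $f=f_0$ and the superpotential $\tilde mU=2\sum_{a\geq1}\bar\omega_a\log z^a$. The $\CP^N$-oscillator, with the potential $\omega^2z\bar z$, is the case $\omega_1=\dots=\omega_N=0$.

The rotations of the phases of $z^a$ commute with $su(2|1)$. A state with charges $s_a\in\mathbb Z$ is $\exp(i\sum_{a\geq1} s_a\arg z^a)$ times an invariant form. Since $d_A(i\arg z^a)=\frac12(\sigma_3)_{AB}\,d_B(f_0-f_a)$, removing the phase factor only changes the diagonal entries in \p{nu} to
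\be
\beta_0=\frac{B+s}2\,,\qquad\beta_a=-\frac{s_a}2\quad(a\geq1),\qquad s=\sum_{a=1}^Ns_a . \label{beta}
\ee
The matrix $\mu$ is unchanged. From now on we fix the charges, use \p{beta}, and consider invariant forms only. We denote
\be
\Sigma=\sum_{a=0}^N|\nu_a|=\frac12\sqrt{(B+s)^2+4|\omega_0|^2}+\frac12\sum_{a=1}^N\sqrt{s_a^2+4|\omega_a|^2}\,, \label{Sigma}
\ee
and let $r\geq1$ be the number of nonzero $\nu_a$. By the triangle inequality $\Sigma\geq m/2$. Equality holds exactly when all nonzero $\nu_a$ are positive multiples of $\mu$.

\section{Cone technicalities}
Nothing in this section requires $m\neq0$.

\subsection{The superconformal algebra}
Consider $(\mathbb C^*)^{N+1}$ with the flat metric. Its phase-invariant forms are polynomials in $\theta_{a1}=du_a/u_a$ and $\theta_{a2}=d\bar u_a/\bar u_a$ with coefficients depending on $t_0,\dots,t_N$. The measure is $\prod dt_a$, and $\theta_{aA}^\dagger=t_a^{-1}\partial/\partial\theta_{aA}$. We use bold letters for the analogs of $D_A,H,L,\Lambda,I_3$ on this cone, and define
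\begin{gather}
\bD_A=\sum_a\Big(\theta_{aA}\,t_a\frac{\partial}{\partial t_a}-(\nu_a)_{AB}\theta_{aB}\Big),\qquad \bL=\sum_at_a\theta_{a1}\theta_{a2},\nonumber\\
\bS_A=\sum_at_a\theta_{aA},\qquad\iota_A=\bS_A^\dagger=\sum_a\frac{\partial}{\partial\theta_{aA}},\qquad\cE=\sum_at_a\frac{\partial}{\partial t_a}\,. \label{cone}
\end{gather}
Here $\cE^\dagger=2\bI_3-\cE$, with $2\bI_3=\deg-N-1$. The operator $\bD_A$ has the form \p{D} with the pluriharmonic functions $-\log t_a$ in place of $f_a$. Hence the bold operators obey \p{alg1}, \p{alg2} with $\mu$ replaced by zero. From \p{cone} we also read off
\begin{gather}
\{\bD_A,\iota_B\}=\delta_{AB}\cE-\mu_{AB},\qquad\{\bD_A,\bS_B\}=\epsilon_{AB}\bL,\qquad\{\bS_A,\iota_B\}=\delta_{AB}K,\nonumber\\
\{\bS_A,\bS_B\}=[\bL,\bS_A]=0,\qquad[\bLa,\bS_A]=\epsilon_{AB}\iota_B,\qquad[\bD_A,K]=\bS_A. \label{sc}
\end{gather}
The other brackets follow by conjugation and the Jacobi identity. We obtain $psu(1,1|2)$ extended by the central charges $\mu_{AB}$, which we call $\mathfrak g$. It is generated by $\bD_A,\iota_A,\bL,\bLa$. The conformal weight $\Delta=\cE-\bI_3$ commutes with $su(2)$. It is raised by $\bS_A,\iota_A,K$ and lowered by $\bD_A,\bD_A^\dagger,\bH$. Every generator is a sum of $N+1$ one-particle operators.

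\subsection{Radial decomposition}
Put $\chi_A=d_A\log K=K^{-1}\bS_A$. Then $\theta_{aA}=\chi_A+\hat\theta_{aA}$, where $\hat\theta_{aA}=-d_Af_a$ is a form on $\CP^N$. So every invariant form on the cone is a polynomial in $\chi_1,\chi_2$ whose coefficients are $K$-dependent forms on $\CP^N$. In this description
$$
\cE=K\frac{\partial}{\partial K}\,,\qquad\iota_A=\frac{\partial}{\partial\chi_A}\,,\qquad d_A\chi_B=\epsilon_{AB}L .
$$
The operators of Sect.~2 act on the coefficients, and (anti)commute with $K,\cE,\chi_A,\iota_A$. The Leibniz rule and $\bL=\partial\bar\partial K$ give
\be
\bD_A=D_A+\chi_A\cE-\mu_{AB}\chi_B+\epsilon_{AB}L\,\iota_B,\qquad\bL=K(L+\chi_1\chi_2). \label{rad1}
\ee
The $\chi_A$ have squared norm $1/K$ and are orthogonal to each other and to the $\hat\theta_{aA}$. The products of the latter are $1/K$ times their Fubini--Study products
\be
\langle\hat\theta_{aA},\hat\theta_{bB}\rangle=\delta_{AB}\,(\delta_{ab}/x_a-1). \label{FS}
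\ee
Thus the $L^2$ product on the cone is that on $\CP^N$, summed over the monomials in $\chi$ and integrated with the weight $K^{N-\deg}dK$. The adjoints of \p{rad1} are therefore
\begin{align}
K\bD_A^\dagger&=D_A^\dagger+(2\bI_3+1-\cE)\,\iota_A-\bar\mu_{AB}\,\iota_B+\epsilon_{AB}\chi_B\Lambda,\nonumber\\
K\bLa&=\Lambda+\iota_2\iota_1 . \label{rad2}
\end{align}
Eqs.~\p{rad1}, \p{rad2} express $\mathfrak g$ through $su(2|1)$ and the radial operators $K^{\pm1},\cE,\chi_A,\iota_A$. Conversely, they express $su(2|1)$ through $\mathfrak g$ and $K^{-1}$.

\subsection{The space of states}
The potential is singular on the hyperplanes $u_a=0$, so boundary conditions must be specified. Consider one particle, drop its index $a$, and put $\rho=|\nu_a|$. We use the $SU(2)$ frame in which $\nu_a={\rm diag}(\rho,-\rho)$. This frame depends on $a$, and we label its indices $\uparrow,\downarrow$. Let $\cP_a$ be the span of
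\be
X_k=t^{\rho+k},\quad Y_k=t^{\rho+k}\theta_\downarrow,\quad Y'_k=t^{\rho+k+1}\theta_\uparrow,\quad X'_k=t^{\rho+k+1}\theta_\uparrow\theta_\downarrow, \label{basis}
\ee
where $k=0,1,\dots$, and $Y_0$ is omitted if $\rho=0$. When $a\geq1$ and $\omega_a=0$, restoring the phase turns \p{basis} into the monomials of charge $s_a$ in $u_a,\bar u_a,du_a,d\bar u_a$. The nonzero actions of the one-particle generators are
\begin{align}
\bD_\uparrow X_k&=kY'_{k-1},&\bD_\uparrow Y_k&=kX'_{k-1},\nonumber\\
\bD_\downarrow X_k&=(2\rho+k)Y_k,&\bD_\downarrow Y'_k&=-(2\rho+k+1)X'_k,\nonumber\\
\iota_\uparrow Y'_k&=X_{k+1},&\iota_\uparrow X'_k&=Y_{k+1},\label{table}\\
\iota_\downarrow Y_k&=X_k,&\iota_\downarrow X'_k&=-Y'_k,\nonumber\\
\bL X_k&=X'_k,&\bLa X'_k&=X_k.\nonumber
\end{align}
Hence the graded tensor product $\cP=\cP_0\otimes\dots\otimes\cP_N$ is a $\mathfrak g$-module.

Besides the $L^2$ product we need an auxiliary positive product $(\,,)$ on $\cP$. In it the forms \p{basis} are orthogonal, and
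\begin{gather*}
(X_k,X_k)=(X'_k,X'_k)=k!\,\Gamma(2\rho+k+1),\\
(Y_k,Y_k)=k!\,\Gamma(2\rho+k),\qquad(Y'_k,Y'_k)=k!\,\Gamma(2\rho+k+2).
\end{gather*}
By \p{table}, the corresponding conjugation $*$ acts as
\be
\bD_A^*=\iota_A,\qquad\bL^*=\bLa. \label{star}
\ee
These relations are $SU(2)$ covariant, so they hold in any frame and on the whole of $\cP$. In particular, $\mathfrak g$ is closed under $*$.

For a submodule $M\subset\cP$, let $W(M)$ be the space of forms $\alpha$ on $\CP^N$ such that $K^\ell\alpha\in M$ for some $\ell$. The space $\bigcup_kK^{-k}M$ is stable under $\mathfrak g$ and $K^{-1}$, hence under the Clifford algebra of $\chi_A,\iota_A$. It is graded by $\cE$, with eigenvalues in $\Sigma+\mathbb Z$. Therefore
\be
\bigcup_{k\geq0}K^{-k}M=K^\Sigma\,\mathbb C[K,K^{-1}]\otimes{\rm span}\{1,\chi_1,\chi_2,\chi_1\chi_2\}\otimes W(M). \label{loc}
\ee
By Sect.~3.2, $W(M)$ is an $su(2|1)$-module. Also, $W$ takes direct sums to direct sums.

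We take $\cW=W(\cP)$ as the domain of the $su(2|1)$ generators. On 0-forms this is the regular boundary condition of \cite{BNY,Ros}, and for the oscillator all wave functions are smooth on the chart $\mathbb C^N$. The domain has the two properties required of it.

First, $\cW$ is dense in the $L^2$ space of invariant forms. Indeed, $e^{-K}\cP$ is contained and dense in the $L^2$ space of the cone, by the completeness of the Laguerre functions. By \p{loc}, the same then holds for $\cW$ on $\CP^N$.

Second, $D_A$ and $D_A^\dagger$ are mutually adjoint on $\cW$. Take a smooth $\gamma(K)$ with compact support in $K>0$, and integrate $\bD_A$ by parts between two elements of $\gamma(K)\cP$. By \p{basis}, the boundary term at $t_a\to0$ is $O(t_a^{2\rho})$ if $\rho>0$ and $O(t_a)$ if $\rho=0$, so it vanishes. For elements free of $\chi$, eqs.~\p{rad1}, \p{rad2} reduce the resulting identity to $\langle D_A\alpha,\alpha'\rangle=\langle\alpha,D_A^\dagger\alpha'\rangle$. In particular, $H$ is symmetric on $\cW$ and Sect.~2.2 applies.

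\section{The spectrum}
\subsection{From superconformal to $SU(2|1)$ multiplets}
The weight $\Delta$ is bounded below on $\cP$ and has finite-dimensional eigenspaces. By \p{star}, the orthogonal complement of a submodule with respect to $(\,,)$ is a submodule. Pick an $su(2)$ lowest vector in the lowest eigenspace of $\Delta$, split off the submodule it generates, and repeat. This decomposes $\cP$ into a direct sum of modules $M_\psi$ generated by vectors $\psi$ with
\be
\bD_A\psi=\bD_A^\dagger\psi=\bLa\psi=0,\qquad\bI_3\psi=-j\psi,\qquad\cE\psi=\ell\psi .
\ee
By the Poincar\'e--Birkhoff--Witt theorem, $M_\psi$ is spanned over $\mathbb C[K]$ by the $16(2j+1)$ vectors
\be
\bS_+^{\,i_1}\,\iota_-^{\,i_2}\;\bS_-^{\,i_3}\,\iota_+^{\,i_4}\;\bL^n\psi,\qquad i_1,\dots,i_4\in\{0,1\},\quad0\leq n\leq2j . \label{PBW}
\ee
From \p{sc} we get
\be
\bD_\pm\iota_\pm\psi=(\ell\mp c)\psi,\qquad\bD_+\bD_-\,\iota_-\iota_+\psi=(\ell^2-c^2)\psi. \label{norms}
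\ee
Together with \p{star}, this shows that $\ell\geq c$, and that $\iota_\pm\psi=0$ exactly when $\ell=\pm c$. Define
\be
\phi=\iota_-\iota_+\psi\ \ \text{if }\ell>c,\qquad\phi=\iota_-\psi\ \ \text{if }\ell=c>0,\qquad\phi=\psi\ \ \text{if }\ell=c=0. \label{phi}
\ee
The last case will be needed only in Sect.~5. By \p{norms}, $\phi$ is nonzero and generates $M_\psi$.

In all cases $\iota_A\phi=0$ and $\cE\phi=\ell\phi$. Hence $\phi=K^\ell\alpha$, where $\alpha\in W(M_\psi)$ is a form of some degree $p=N-2J$. Further, $[\bLa,\iota_A]=0$, $\{\bD_A^\dagger,\iota_B\}=\epsilon_{AB}\bLa$, and $[\bH,\iota_A]$ is a linear combination of the $\bD_B^\dagger$. Therefore
$$
\bLa\phi=\bD_A^\dagger\phi=\bH\phi=0 .
$$
By \p{rad2}, the first two equations mean $\Lambda\alpha=D_A^\dagger\alpha=0$. The third gives $\bD_\pm^\dagger\bD_\pm\phi=0$. Substituting
$$
\bD_\pm\phi=K^\ell\big[D_\pm\alpha+(\ell\mp c)\chi_\pm\alpha\big]
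$$
into \p{rad2}, and using $\Lambda D_\pm\alpha=0$, we obtain
\be
D_\pm^\dagger D_\pm\alpha=(\ell\mp c)(\ell\pm c+2J)\,\alpha . \label{e}
\ee
The half-sum of these two equations shows that $\alpha$ is a bottom form with the energy \p{E}. By \p{epm}, its Casimir eigenvalue is
\be
\cC=(\ell^2-c^2)\big[(\ell+2J)^2-c^2\big]. \label{Cval}
\ee

Now let $c>0$. We show that $W(M_\psi)$ is just the multiplet of $\alpha$. By \p{loc}, any set spanning $M_\psi$ over $\mathbb C[K]$ has at least $4\dim W(M_\psi)$ elements, and it is a basis if it has exactly that many.

If $\ell>c$, then $J=j+\frac12$ and the multiplet of $\alpha$ is long, of dimension $4(2j+1)$. The set \p{PBW} has four times as many elements. So this multiplet exhausts $W(M_\psi)$, and \p{PBW} is a basis.

If $\ell=c$, then $J=j$ and the multiplet is short, of dimension $4j+1$. Here $\iota_+\psi=0$, which implies $\iota_+\bL^n\psi=n\bL^{n-1}\bS_-\psi$ and $\bLa\bS_-\psi=0$. Thus $\bS_-\psi$ is a lowest vector of spin $j-\frac12$, and vanishes if $j=0$. The set \p{PBW} can then be replaced by
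\be
\bS_+^{\,i_1}\iota_-^{\,i_2}\,\bL^n\psi\quad(n\leq2j),\qquad\bS_+^{\,i_1}\iota_-^{\,i_2}\,\bL^n\bS_-\psi\quad(n\leq2j-1). \label{PBWs}
\ee
These are $4(4j+1)$ vectors. Again the multiplet exhausts $W(M_\psi)$, and \p{PBWs} is a basis.

\subsection{Multiplicities}
It remains to count the modules $M_\psi$. We use the character ${\rm Tr}\,q^\cE y^{\deg}$ and the notation
$$
G=\frac{(1+y)(1+qy)}{1-q}\,,\qquad\{n\}=\frac{1-(qy^2)^n}{1-qy^2}\,.
$$
By \p{basis}, the character of $\cP_a$ is $q^{|\nu_a|}G$ if $\nu_a\neq0$, and $G-y$ if $\nu_a=0$. The operators $K,\bS_A,\iota_A,\bL$ carry the weights $q,\,qy,\,y^{-1},\,qy^2$. The degree of $\psi$ is $p+2$ in the long case and $p+1$ in the short one. The bases \p{PBW} and \p{PBWs} thus give
\begin{align}
q^\Sigma G^r(G-y)^{N+1-r}={}&G\sum_{\rm long}q^\ell y^p\,(1+y)(1+qy)\,\{N-p\}\nonumber\\
&+G\sum_{\rm short}q^cy^p\,\big(\{N-p+1\}+qy\,\{N-p\}\big). \label{char}
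\end{align}
Here $p\leq N-1$ in the first sum and $p\leq N$ in the second.

Let $Z_{\rm long}$ and $Z_{\rm short}$ be the sums of $q^\ell y^p$ over the long and the short multiplets. Multiply \p{char} by $(1-qy^2)/[(1+qy)G]$. The terms coming from $(qy^2)^n$ in the numerators of $\{n\}$ have degree at least $N+1$ in $y$. Hence
\be
(1+y)Z_{\rm long}+Z_{\rm short}\equiv q^\Sigma\,\frac{1-qy^2}{1+qy}\,G^{r-1}(G-y)^{N+1-r}\pmod{y^{N+1}}. \label{master}
\ee
Long multiplets have $\ell>c$, so $Z_{\rm short}$ is the $q^c$ term of the right-hand side. Finally, $H$ is symmetric on $\cW$, and $\cW$ is dense and spanned by its eigenvectors. We have proved the first main result.

\medskip
\noindent{\it Let $N\geq1$ and $m>0$. In each sector of fixed charges $s_a$, the Hamiltonian is essentially self-adjoint on $\cW$ and has a discrete spectrum. The space $\cW$ is a direct sum of multiplets \p{long}, \p{short} with $J=(N-p)/2$ and $E$ given by \p{E}. The number of multiplets with labels $(\ell,p)$ is the coefficient of $q^\ell y^p$ in}
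\begin{align}
Z_{\rm short}&=\begin{cases}q^{m/2}(1+y)^{r-1},&\Sigma=m/2,\\ 0,&\Sigma>m/2,\end{cases}\label{Zs}\\
Z_{\rm long}&=\left[\frac{1}{1+y}\Big(q^\Sigma\,\frac{1-qy^2}{1+qy}\,G^{r-1}(G-y)^{N+1-r}-Z_{\rm short}\Big)\right]_{<N},\label{Zl}
\end{align}
{\it where $[\ ]_{<N}$ keeps the powers $y^0,\dots,y^{N-1}$ of the Taylor expansion.}
\medskip

In particular, an $SU(2|1)$ singlet ($p=N$) exists in a given sector exactly when all $N+1$ matrices $\nu_a$ are positive multiples of $\mu$. It is then unique in that sector.

\subsection{Particular cases}
For a generic Rosochatius system $r=N+1$ and $\Sigma>m/2$. All multiplets are long, and
\be
Z_{\rm long}=\frac{q^\Sigma}{(1-q)^N}\Big[(1-qy^2)(1+y)^{N-1}(1+qy)^{N-1}\Big]_{<N}.
\ee
On $\CP^2$, for example, the value $\ell=\Sigma+n$ carries $n+1$ multiplets with $p=0$ and $2n+1$ multiplets with $p=1$.

For the oscillator with $\omega\neq0$ one has $\nu_0\neq0$ in every sector, and $\Sigma=m/2$ only if all $s_a=0$. There is thus a single short multiplet. Its bottom form is $(1+z\bar z)^{-m/2}$, with $E=mN/2$. Summed over the charges, $\cP_1\otimes\dots\otimes\cP_N$ is the space of all polynomial forms on $\mathbb C^N$. Give $u_a,du_a$ the weight $v$ and $\bar u_a,d\bar u_a$ the weight $\bar v$, so that $q=v\bar v$. Then \p{master} shows that the long multiplets have
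\be
\ell=\frac12\Big(k+\bar k+\sqrt{(B+k-\bar k)^2+4\omega^2}\,\Big),\qquad k,\bar k=0,1,\dots
\ee
Their number is the coefficient of $v^k\bar v^{\bar k}y^p$, $p<N$, in
\be
\frac1{1+y}\left[\frac{1-v\bar vy^2}{1+v\bar vy}\left(\frac{(1+vy)(1+\bar vy)}{(1-v)(1-\bar v)}\right)^{N}-1\right].
\ee

Two known results serve as checks. At $p=0$ we have $\ell=\Sigma+n$ with multiplicity $\binom{n+N-1}{n}$, and \p{E} is the bosonic spectrum of \cite{Ros}, up to the additive constant in the potential. The multiplets with $p\geq1$ contain no 0-forms and have no bosonic counterpart.

Next, let all $\omega_a=0$ and let $B$ be a positive integer. The sectors with $\Sigma=m/2$ correspond to the monomials of degree $B$ in $N+1$ variables, and $r$ is the number of variables present. By \p{Zs}, the number of short multiplets with given $p$ is
$$
\sum_r\binom{N+1}{r}\binom{B-1}{r-1}\binom{r-1}{p}=\binom{B-1}{p}\binom{B+N-p}{B}.
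$$
This is Bott's formula \cite{Bott} for the number of holomorphic $p$-forms with values in ${\cal O}(B)$.

\section{Hidden symmetries}
\subsection{Cluster Casimir operators}
Let $T\subset\{0,\dots,N\}$ contain at least two elements; we call it a cluster. Restrict the sums in \p{cone} to $a\in T$. The resulting superalgebra $\mathfrak g_T$ is that of the cone over $\CP^{|T|-1}$, and Sect.~3 applies to it with
$$
K_T=\sum_{a\in T}t_a,\qquad\chi^T_A=K_T^{-1}\bS^T_A,\qquad\mu^T=\sum_{a\in T}\nu_a .
$$
Solving \p{rad1}, we obtain
\be
L^T=K_T^{-1}\bL^T-\chi_1^T\chi_2^T,\qquad D^T_A=\bD_A^T-\chi_A^T\cE^T+\mu^T_{AB}\chi^T_B-\epsilon_{AB}L^T\iota_B^T . \label{DT}
\ee
In the same way \p{rad2} defines $\Lambda^T$ and $D_A^{T\dagger}$, which are the adjoints in the metric of $\CP^{|T|-1}$. These operators obey \p{alg1}, \p{alg2} with the matrix $\mu^T$ and a Hamiltonian $H_T$. Their Casimir operator is
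\be
\cC_T=H_T^2-4|\mu^T|^2\,I_T^2+\mu^T_{AB}\,[D_B^T,D_A^{T\dagger}]. \label{CT}
\ee

By construction, $\cC_T$ commutes with the $su(2|1)$ of the cluster and with its radial operators. By \p{rad1}, \p{rad2} it then commutes with $\mathfrak g_T$. It also commutes with all operators of the particles outside $T$. So it commutes with the total superalgebra $\mathfrak g$, in particular with $K,\cE,\chi_A,\iota_A$. It is therefore a differential operator on the forms on $\CP^N$. Applying \p{rad1}, \p{rad2} to the whole system, we see that it commutes with $D_A,D_A^\dagger,L,\Lambda$, and hence with $H$. The same argument, with a larger cluster $T'$ in place of the whole system, gives $[\cC_T,\cC_{T'}]=0$ for $T\subset T'$.

To check the domain, decompose $\bigotimes_{a\in T}\cP_a$ as in Sect.~4.1. Each summand is generated by a vector \p{phi}, also when $\mu^T=0$. Thus $\cC_T$ acts on it as the nonnegative number \p{Cval}, evaluated for the cluster. It follows that $\cC_T$ preserves $\cP$ and $\cW$. It is symmetric on the space of states of the cluster and commutes with $K_T$, $K$ and the degree. So it is symmetric on $\gamma(K)\cP$, and hence on $\cW$.

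Finally, $\cC_T$ is polynomial in the charges $s_a$. Replacing them by the $U(1)$ generators gives one differential operator for all sectors. This proves the second main result.

\medskip
\noindent{\it For every cluster $T$, the fourth-order operator $\cC_T$ preserves the space of states, is symmetric on it, and commutes with all $su(2|1)$ generators and $U(1)$ charges. Two such operators commute if their clusters are nested or disjoint.}

\subsection{Superintegrability}
To compare with the bosonic models, assign order one to each derivative and to each of the couplings $B,\omega_a$. The leading symbol of $H$ is then the classical bosonic Hamiltonian. Let $\pi_a$ be the symbol of $-it_a\partial/\partial t_a$; on $\CP^N$ one has $\sum_a\pi_a=0$. By \p{DT}, the symbol of $D_A^T$ is
\be
\sigma^T_A=\sum_{a\in T}(i\pi_a-\nu_a)_{AB}\,\hat\theta^T_{aB},\qquad\hat\theta^T_{aA}=\theta_{aA}-\chi_A^T . \label{symb}
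\ee
Using \p{FS} for the cluster and Lagrange's identity, we find that $H_T=\frac12\{D_A^T,D_A^{T\dagger}\}$ has the scalar symbol
\be
h_T=\sum_{\substack{a<b\\ a,b\in T}}h_{ab},\qquad h_{ab}=t_at_b\left[\Big(\frac{\pi_a}{t_a}-\frac{\pi_b}{t_b}\Big)^2+\Big|\frac{\nu_a}{t_a}-\frac{\nu_b}{t_b}\Big|^2\right].
\ee
The last two terms in \p{CT} have order at most three. Hence the leading symbol of $\cC_T$ is $h_T^2$.

The hidden constants of motion of the bosonic system \cite{Ros} read, in our variables,
$$
I_{ab}=t_at_b\left[\Big(\frac{\pi_a}{t_a}-\frac{\pi_b}{t_b}\Big)^2+\Big(\frac{\beta_a}{t_a}+\frac{\beta_b}{t_b}\Big)^2\right]+|\omega_a|^2\frac{t_b}{t_a}+|\omega_b|^2\frac{t_a}{t_b}\,.
$$
Thus $h_{ab}=I_{ab}-4\beta_a\beta_b-2\,{\rm Re}\,(\omega_a\bar\omega_b)$ differs from $I_{ab}$ by a function of the charges. Since $h_{ab}\geq0$, each $I_{ab}$ is recovered from the charges and the symbol of $\cC_{\{a,b\}}$.

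Independence can be tested at large $\pi_a$ and fixed charges. There $h_{ab}$ reduces to $\frac14M_{ab}^2$, where $M_{ab}$ are the angular momenta in the coordinates $\sqrt{t_a}$. They fill an open part of the variety of decomposable bivectors in $\mathbb R^{N+1}$, which has dimension $2N-1$. Together with the $N$ charges, the operators $\cC_T$ therefore provide $3N-1$ {\it constants of motion with functionally independent symbols}, as many as in the bosonic Rosochatius system. A commuting set of $2N$ operators consists of the charges, $H$, and $\cC_{\{0,\dots,k\}}$ with $1\leq k\leq N-1$.

The oscillator has in addition the manifest symmetry $U(N)$. This group preserves the space of states, because it preserves the polynomial forms on $\mathbb C^N$ of each total charge. Conjugating $\cC_{\{0,1\}}$ by $U(N)$ gives an $su(2|1)$ invariant operator for every unit vector $w\in\mathbb C^N$. The square root of its symbol is $I_{a\bar b}w^a\bar w^b$ plus a function of the $u(N)$ charges, where $I_{a\bar b}$ is the Fradkin tensor of \cite{BN}. These values determine the Hermitian tensor $I_{a\bar b}$, so all of its components are inherited in this sense.

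\subsection{Absence of second-order invariants}
One may ask whether $h_T$ itself, rather than its square, can be completed to an invariant. Suppose that an operator ${\cal O}$ is polynomial in the couplings, has order two in the above counting and the symbol $h_T$, and commutes with $D_A$. We show that this is impossible, even if only $B$ and one real $\omega_a$ with $a\in T$ are switched on. The case $a=0$ is the oscillator.

The operator $H_T$ commutes with $K,\cE,\bS_A,\iota_A$ and $\bL$. Hence it acts on the forms on $\CP^N$, and \p{rad1}, \p{alg2} give $[H_T,D_A]=-\mu^T_{AB}D_B^T$. The difference ${\cal O}-H_T$ has order one. Its symbol $R$ is a matrix linear in the momenta and the couplings, and it must satisfy
\be
[R,\sigma_A]=\mu^T_{AB}\,\sigma_B^T, \label{nogo}
\ee
where $\sigma_A$ is \p{symb} for the whole system.

Fix a point $x$ and put $x_T=\sum_{b\in T}x_b$. By \p{beta}, the $\beta_b$ are independent combinations of $B$ and the charges. So we may evaluate \p{nogo} at
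$$
\pi_b=\kappa\,(\delta_{ab}-x_b),\qquad\beta_b=\tau x_b\qquad(b=0,\dots,N).
$$
Since $\sum_bx_b\hat\theta_b=\sum_{b\in T}x_b\hat\theta_b^T=0$, eq.~\p{nogo} becomes, in terms of the Pauli matrices,
$$
(i\kappa-\omega_a\sigma_1)\,[R,\hat\theta_a]=(\tau x_T\sigma_3+\omega_a\sigma_1)(i\kappa-\omega_a\sigma_1)\,\hat\theta_a^T .
$$
Let $R_\tau$ be the coefficient of $\tau$ in $R$. The terms with $\tau\kappa$ and $\tau\omega_a$ give
$$
[R_\tau,\hat\theta_a]=x_T\,\sigma_3\hat\theta_a^T,\qquad\sigma_1[R_\tau,\hat\theta_a]=x_T\,\sigma_3\sigma_1\hat\theta_a^T .
$$
The two components of $\hat\theta_a^T$ are linearly independent, so the Pauli matrices $\sigma_1$ and $\sigma_3$ would commute. This contradiction shows that ${\cal O}$ does not exist.

\section{Concluding remarks}
We found the complete spectrum of the $SU(2|1)$ K\"ahler oscillator on $\CP^N$ and of its Rosochatius deformation, and showed that both remain superintegrable after supersymmetrization. This solves the spectral problem of \cite{IS} for a curved target of arbitrary dimension and answers the question on hidden symmetries raised in \cite{INSS}. Both results follow from the radial decomposition \p{rad1}. Applied to the whole system, it turns each superconformal multiplet into one $SU(2|1)$ multiplet. Applied to a cluster, it produces a conserved Casimir operator.

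Some questions are not decided here. Sect.~5.3 excludes second-order operators which commute with the supercharges and are polynomial in the couplings; it does not exclude those which commute with $H$ alone. We did not compute the commutators of $\cC_T$ for overlapping clusters, which should give a supersymmetric analog of the Racah algebra \cite{Racah}. We also considered only the boundary conditions \p{basis}. A natural next case is the complex hyperbolic space, where the cone has an indefinite metric and a continuous spectrum is expected.

\end{document}
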